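\documentclass[3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\journal{}

\newcommand{\RKHS}{\mathcal{H}}
\newcommand{\Nyst}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\tV}{\tilde{V}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\cmplx}{\mathbb{C}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Assumption}{Assumption}
\theoremstyle{remark}
\newtheorem*{rk*}{Remark}

\begin{document}

\begin{frontmatter}
\title{Kernel compactification of Koopman generators:\\
a short proof and a necessary correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Das, Giannakis and Slawinska approximate the generator $V$ of an ergodic flow by trace-class, skew-adjoint operators $W_\tau$ on reproducing kernel Hilbert spaces. Their main theorem asserts that the spectra and functional calculi of these operators converge to those of $V$ as $\tau\to0^+$. We show that the theorem is false as stated, already for the rotation of the circle, and give a short, self-contained proof of a corrected version. The proof consists of one summability estimate, one factorization, and a one-line limit on the eigenfunctions of the kernel. Three corrections are needed. The kernel eigenfunctions are assumed to span a core for $V$, the holomorphic calculus of the one-sided regularization converges on the domain of $V$ instead of all of $L^2$, and the approximating eigenvalues are not required to form a continuous curve. A counterexample shows that each correction is necessary. The core condition is the weakest possible condition on the span of the eigenfunctions, and it holds for normalized Gaussian kernels on embedded state spaces.
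\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec:intro}

A flow $\Phi^t$ preserving a probability measure $\mu$ can be studied through the unitary Koopman operators $U^tf=f\circ\Phi^t$ on $L^2(\mu)$. Their generator $V$ is skew-adjoint, so that
\[
V=\int_\real i\omega\,dE(\omega),\qquad Z(V)=\int_\real Z(i\omega)\,dE(\omega)
\]
for a projection-valued measure (PVM) $E$ and Borel functions $Z:i\real\to\cmplx$. Since $V$ is unbounded and may have no nonconstant eigenfunctions, one would like to recover $E$ from operators that can be diagonalized. Das, Giannakis and Slawinska \cite{DGS} do this by smoothing $V$ with a semigroup of kernel integral operators $G_\tau$. Smoothing on both sides gives a skew-adjoint operator $W_\tau$ on a reproducing kernel Hilbert space (RKHS). Smoothing on one side gives an operator $B_\tau\supseteq G_\tau V$ on $L^2(\mu)$. Their main theorem \cite[Theorem~2]{DGS} describes these operators and their behavior as $\tau\to0^+$.

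\subsection{Review of existing results}

The argument in \cite{DGS} passes through a theorem on Markov semigroups, six theorems comparing four regularizations of $V$, and two long propositions (Theorems~1 and 5--10 and Propositions~13 and 19 there). Its key step, Proposition~19(v), claims that $\tV_\tau=G_\tau^{1/2}VG_\tau^{1/2}$ converges to $V$ on the whole domain $D(V)$. That step contains an error, which we locate in Section~\ref{sec:main}. Later work \cite{GV1,GV2} applies the smoothing to the resolvent or to another bounded function of $V$, and so concerns different approximants. We know of no other proof of the theorem, and of no earlier correction.

It is classical that convergence of skew-adjoint operators on a core implies convergence of their functional calculi \cite[Section~VIII.7]{RS}. This principle is used in \cite{DGS}, and a core is assumed for Galerkin truncations of Koopman generators in \cite{XSI}. Without a core, truncations of an unbounded operator can miss part of its spectrum \cite{LS} or converge to a different self-adjoint extension \cite{FBL,AFLBB}. Two of our counterexamples carry this known phenomenon over to kernel smoothing.

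\subsection{Contributions of this work}

The theorem of \cite{DGS} cannot be proved in its printed form, because that form is false. We prove a corrected form, and justify every change by a counterexample.

The operators, and the plan of comparing $\tV_\tau$ with $V$ on a core, come from \cite{DGS}. The simplification rests on three observations about $S=G_\tau^{1/2}$ and its eigenfunctions $\phi_j$.
\begin{enumerate}[(i)]
\item The operator $VS$ is an absolutely convergent sum of rank-one operators. This settles all questions of domain, trace class and integral representation together.
\item With $R=-(VS)^*$, we have $\tV_\tau=RS$ and $B_\tau=SR$. Comparing their spectra and functional calculi is then algebra, and no Schauder bases are needed.
\item If $S\phi_j=s_j\phi_j$, then $\tV_\tau\phi_j=s_jSV\phi_j$, which plainly tends to $V\phi_j$. No convergence on $D(V)$ is needed.
\end{enumerate}
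We use no result of \cite{DGS}, and we do not need $G_\tau$ to be a Markov operator.

\subsection{Plan of the paper}

Section~\ref{sec:main} gives the assumptions and results. Section~\ref{sec:fa} proves two classical lemmas, and Section~\ref{sec:proof} proves the main theorem. These two sections contain the entire proof. Sections~\ref{sec:sharp} and~\ref{sec:gauss} treat the counterexamples and Gaussian kernels, and Section~\ref{sec:end} concludes.

\section{Main results}\label{sec:main}

The first two assumptions are those of \cite[Theorem~2]{DGS}.

\begin{Assumption}\label{A1}
$\Phi^t$ is a continuous flow on a metric space. It restricts to a $C^1$ flow on a compact, connected, forward-invariant $C^1$ manifold $M$. The Borel probability measure $\mu$ is invariant and ergodic, and is supported on a compact invariant subset of $M$.
\end{Assumption}

As in \cite{DGS}, the flow on $M$ is generated by a continuous vector field $\vec V$. Thus every $f\in C^1(M)$ defines an element of $D(V)$, and
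\begin{equation}\label{eq:V}
Vf=\vec Vf,\qquad \sup|\vec Vf|\le C\|f\|_{C^1},\qquad \text{where } \|f\|_{C^1}=\sup|f|+\sup|\nabla f|.
\end{equation}
The operator $V$ is real, meaning that it commutes with complex conjugation. By ergodicity, $\ker V$ consists of the constants. Unlabeled norms and inner products of functions are those of $L^2(\mu)$, conjugate-linear in the first argument.

\begin{Assumption}\label{A2}
The kernel $p\in C^1(M\times M)$ is real, symmetric and positive-definite. Its integral operator $G$ on $L^2(\mu)$ is strictly positive, Markov (it preserves nonnegativity, integrals and constants), and ergodic (it fixes only the constants).
\end{Assumption}

We call such a kernel \emph{admissible}.

\paragraph{Kernel families and their operators}
Let $\phi_0=1,\phi_1,\ldots$ be a real orthonormal eigenbasis of $G$, with eigenvalues $\lambda_0=1$ and $\lambda_j\in(0,1)$ for $j\ge1$. We identify $\phi_j$ with its $C^1$ representative $\lambda_j^{-1}\int p(\cdot,y)\phi_j(y)\,d\mu(y)$. In this notation, the kernels of \cite{DGS} are
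\begin{equation}\label{eq:ptau}
p_\tau(x,y)=\sum_j\lambda_{\tau,j}\phi_j(x)\phi_j(y),\qquad \lambda_{\tau,j}=e^{\tau(1-1/\lambda_j)},\qquad\tau>0.
\end{equation}
Let $\RKHS_\tau$ be the RKHS of $p_\tau$, and $P_\tau:L^2(\mu)\to\RKHS_\tau$ its integral operator. Put $G_\tau=P_\tau^*P_\tau$, and let $P_\tau=\cU_\tau G_\tau^{1/2}$ be the polar decomposition. The adjoint $P_\tau^*$ sends a function to its class in $L^2(\mu)$. Its inverse is the Nystr\"om operator $\Nyst_\tau$, with domain $D(\Nyst_\tau)=\ran P_\tau^*$. Section~\ref{sec:proof} verifies that these objects are well defined. Finally, set
\[
H_\infty=\bigcap_{\tau>0}D(\Nyst_\tau),\qquad D_0=\spn\{\phi_0,\phi_1,\ldots\}\subseteq H_\infty.
\]

The next assumption is absent from \cite{DGS}.

\begin{Assumption}\label{A3}
$D_0$ is a core for $V$. That is, it is dense in $D(V)$ for the graph norm $(\|f\|^2+\|Vf\|^2)^{1/2}$.
\end{Assumption}

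\begin{theorem}[Main theorem]\label{thm:main}
Let Assumptions~\ref{A1} and~\ref{A2} hold, and let $\tau>0$.
\begin{enumerate}[(i)]
\item $W_\tau=P_\tau VP_\tau^*$ is defined on all of $\RKHS_\tau$. It is a real, skew-adjoint, trace-class integral operator.
\item $G_\tau V$ extends to a trace-class integral operator $B_\tau$ on $L^2(\mu)$. The space $D(\Nyst_\tau)$ is dense in $L^2(\mu)$ and contained in $D(V)$, and on it $B_\tau=P_\tau^*W_\tau\Nyst_\tau$.
\item $B_\tau$ and $W_\tau$ have the same spectrum, which consists of eigenvalues. Their nonzero eigenvalues have the same geometric and algebraic multiplicities. There is a unique PVM $\cE_\tau$ with $W_\tau=\int i\omega\,d\cE_\tau(\omega)$, and it is purely atomic.
\end{enumerate}
Let Assumption~\ref{A3} hold as well. Then $0$ is an algebraically simple eigenvalue of both $B_\tau$ and $W_\tau$, and the following hold as $\tau\to0^+$.
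\begin{enumerate}[(i)]
\setcounter{enumi}{3}
\item If $\Omega\subseteq\real$ is a Borel set with $E(\partial\Omega)=0$, then $\cU_\tau^*\cE_\tau(\Omega)\cU_\tau\to E(\Omega)$ strongly on $L^2(\mu)$, and $P_\tau^*\cE_\tau(\Omega)\Nyst_\tau\to E(\Omega)$ strongly on $H_\infty$.
\item If $Z:i\real\to\cmplx$ is bounded and continuous, then $\cU_\tau^*Z(W_\tau)\cU_\tau\to Z(V)$ strongly on $L^2(\mu)$, and $P_\tau^*Z(W_\tau)\Nyst_\tau\to Z(V)$ strongly on $H_\infty$.
\item If $Z$ is holomorphic near $i\real$ and bounded on $i\real$, then $Z(B_\tau)\to Z(V)$ strongly on $D(V)$. The convergence holds on all of $L^2(\mu)$ if and only if $\limsup_{\tau\to0^+}\|Z(B_\tau)\|<\infty$.
\item For every $i\omega\in\sigma(V)$ there are eigenvalues $i\omega_\tau$ of $B_\tau$ and $W_\tau$, one for each $\tau>0$, with $\omega_\tau\to\omega$. The set $\sigma(W_\tau)$ depends continuously on $\tau>0$ in the Hausdorff metric.
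\end{enumerate}
\end{theorem}

The claims are numbered as in \cite[Theorem~2]{DGS}. Claim~(iv) is slightly stronger than there, since $\Omega$ may be unbounded. The statement in \cite{DGS} is stronger than ours in exactly three respects. It omits Assumption~\ref{A3}, it asserts (vi) on all of $L^2(\mu)$ unconditionally, and it asserts in (vii) that $\tau\mapsto\omega_\tau$ can be chosen continuous. Parts (a), (b) and (c) of the next theorem refute these in turn.

\begin{theorem}[Necessity of the corrections]\label{thm:sharp}
For the rotation $\Phi^t(\theta)=\theta+t$ of $\real/2\pi\mathbb Z$ with normalized Lebesgue measure, each of the following occurs for some admissible kernel.
\begin{enumerate}[(a)]
\item The eigenvalue $0$ has different multiplicities for $B_\tau$ and $W_\tau$, and Claims~(iv)--(vii) of Theorem~\ref{thm:main} all fail.
\item Assumption~\ref{A3} holds, but $e^{B_\tau}$ does not converge strongly on $L^2(\mu)$ as $\tau\to0^+$.
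\item Assumption~\ref{A3} holds, but no continuous curve of eigenvalues of $W_\tau$, defined on an interval $(0,\tau_0)$, converges to the eigenvalue $i$ of $V$ as $\tau\to0^+$.
\end{enumerate}
Moreover, for every system satisfying Assumption~\ref{A1}:
\begin{enumerate}[(a)]
\setcounter{enumi}{3}
\item If an admissible kernel violates Assumption~\ref{A3}, then Claim~(v) fails for some admissible kernel with the same space $D_0$.
\end{enumerate}
\end{theorem}

\begin{rk*}
Step~(b) in the proof of \cite[Proposition~19(v)]{DGS} claims that, for every $f\in D(V)$, the family $P_\tau f$ is Cauchy in the RKHS $\RKHS$ of $p$. In fact,
\[
\|P_\tau f\|_\RKHS^2=\sum_j\lambda_j^{-1}\lambda_{\tau,j}^2|\langle\phi_j,f\rangle|^2,
\]
which diverges as $\tau\to0^+$ unless $f\in\ran G^{1/2}$. The weights $\lambda_j^{-1}$ are missing from the computation there.
\end{rk*}

By part~(d), no weaker condition on $D_0$ can replace Assumption~\ref{A3}. The assumption does hold, whatever the dynamics, for the basic kernel proposed in \cite{DGS}: a Gaussian with the bistochastic normalization of \cite{CH}.

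\begin{prop}[Gaussian kernels]\label{prop:gauss}
Let Assumption~\ref{A1} hold, let $F:M\to\real^m$ be a $C^1$ embedding, and let $k(x,y)=e^{-|F(x)-F(y)|^2/\epsilon}$ with $\epsilon>0$. Define
\[
d(x)=\int k(x,y)\,d\mu(y),\quad q(x)=\int\frac{k(x,y)}{d(y)}\,d\mu(y),\quad p(x,y)=\int\frac{k(x,z)k(z,y)}{d(x)q(z)d(y)}\,d\mu(z).
\]
Then $p$ satisfies Assumptions~\ref{A2} and~\ref{A3}.
\end{prop}

\section{Results from functional analysis}\label{sec:fa}

Both lemmas are classical; for the second, compare \cite[Theorems~VIII.20, VIII.24 and VIII.25]{RS}. We include their proofs.

\begin{lemma}\label{lem:swap}
If $R$ and $S$ are bounded operators on a Hilbert space, $z\ne0$ and $n\ge1$, then $\ker(RS-z)^n$ and $\ker(SR-z)^n$ have the same dimension.
\end{lemma}

\begin{proof}
Since $S(RS-z)^n=(SR-z)^nS$, the operator $S$ maps the first kernel into the second. It is injective there, because $Sf=0$ gives $(RS-z)^nf=(-z)^nf$. Now exchange $R$ and $S$.
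\end{proof}

\begin{lemma}\label{lem:core}
Let $T$ be skew-adjoint. Let $T_\tau$ be bounded skew-adjoint operators with $T_\tau f\to Tf$ as $\tau\to0^+$, for all $f$ in a core for $T$. Then:
\begin{enumerate}[(i)]
\item $Z(T_\tau)\to Z(T)$ strongly for every bounded Borel function $Z:i\real\to\cmplx$ whose discontinuities form a null set for the spectral measure of $T$.
\item $\dist(z,\sigma(T_\tau))\to0$ for every $z\in\sigma(T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $f$ in the core and $g=(1\pm T)f$,
\[
\|(1\pm T_\tau)^{-1}g-(1\pm T)^{-1}g\|=\|(1\pm T_\tau)^{-1}(T-T_\tau)f\|\le\|(T-T_\tau)f\|\to0.
\]
Such $g$ are dense and the resolvents are contractions, so (i) holds for $Z(z)=(1\pm z)^{-1}$. On $i\real$ these two functions are mutually conjugate, separate points and vanish nowhere. The functions in $C_0(i\real)$ satisfying (i) form a closed algebra, which is therefore all of $C_0(i\real)$ by the Stone--Weierstrass theorem.

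Fix a unit vector $f$, with scalar spectral measures $\rho_\tau$ for $T_\tau$ and $\rho$ for $T$. These are probability measures and $\int h\,d\rho_\tau\to\int h\,d\rho$ for $h\in C_0(i\real)$, so $\rho_\tau\to\rho$ weakly. By the portmanteau theorem \cite[Section~2]{Bil}, the integrals of every bounded Borel function that is continuous $\rho$-a.e.\ then converge too. Apply this to $|Z-h|^2$ with $h\in C_0(i\real)$:
\[
\|Z(T_\tau)f-Z(T)f\|\le\|Z-h\|_{L^2(\rho_\tau)}+\|h(T_\tau)f-h(T)f\|+\|Z-h\|_{L^2(\rho)}\longrightarrow2\|Z-h\|_{L^2(\rho)}.
\]
Since $C_0(i\real)$ is dense in $L^2(\rho)$, this proves (i).

For (ii), take a continuous $h$ with $h(z)=1$, supported within distance $\epsilon$ of $z$. Then $h(T)\ne0$. By (i), $h(T_\tau)\ne0$ for all small $\tau$, so $\sigma(T_\tau)$ meets the support of $h$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Put $s_j=\lambda_{\tau,j}^{1/2}\in(0,1]$, and define $S$ on $L^2(\mu)$ by $S\phi_j=s_j\phi_j$. We suppress the dependence of $s_j$ and $S$ on $\tau$. The operator $S$ is an injective, positive contraction with $S1=1$. As $\tau\to0^+$, each $s_j$ increases to $1$, so $S$ tends strongly to the identity.

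\paragraph{The estimate}
The formula for the representative of $\phi_j$ gives $\|\phi_j\|_{C^1}\le C/\lambda_j$. Also $s_j=e^{\tau/2}e^{-\tau/(2\lambda_j)}\le C_\tau\lambda_j^3$, and $\sum_j\lambda_j^2=\|p\|^2_{L^2(\mu\times\mu)}<\infty$. Hence
\begin{equation}\label{eq:sum}
\sum_js_j\|\phi_j\|_{C^1}<\infty.
\end{equation}
In particular, the series \eqref{eq:ptau} converges in $C^1(M\times M)$.

For $f\in L^2(\mu)$, the series $\cU f=\sum_js_j\langle\phi_j,f\rangle\phi_j$ converges in $C^1(M)$, and its class in $L^2(\mu)$ is $Sf$. So $\cU$ is injective, and we give its range the inner product that makes $\cU$ unitary. The vector $v_x=\sum_js_j\phi_j(x)\phi_j\in L^2(\mu)$ satisfies $(\cU f)(x)=\langle v_x,f\rangle$ and $\cU v_x=p_\tau(x,\cdot)$. Thus $\ran\cU$ has reproducing kernel $p_\tau$, and equals $\RKHS_\tau$. Termwise integration gives $P_\tau=\cU S$. Therefore
\begin{equation}\label{eq:dict}
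\cU_\tau=\cU,\qquad G_\tau=S^2,\qquad P_\tau^*=S\cU^*,\qquad\Nyst_\tau=\cU S^{-1},\qquad D(\Nyst_\tau)=\ran S.
\end{equation}

\paragraph{The factorization}
By \eqref{eq:V} and \eqref{eq:sum}, we have $D_0\subseteq\ran S\subseteq D(V)$, and the series $VS=\sum_js_j\langle\phi_j,\cdot\rangle V\phi_j$ converges absolutely in trace norm. Hence
\begin{equation}\label{eq:R}
R:=-(VS)^*=-\sum_js_j\langle V\phi_j,\cdot\rangle\phi_j
\end{equation}
is of trace class. It extends $SV$, because $V$ is skew-adjoint. Define
\begin{equation}\label{eq:fact}
\tV_\tau:=SVS=RS,\qquad B_\tau:=SR.
\end{equation}
By \eqref{eq:dict}, $W_\tau=\cU\tV_\tau\cU^*$.

\paragraph{Claims (i) and (ii)}
The operators \eqref{eq:fact} are of trace class, since $R$ is. The operator $\tV_\tau=SVS$ is real and skew-adjoint, hence so is $W_\tau$. The operator $B_\tau$ extends $S^2V=G_\tau V$, and on $\ran S$ we have $P_\tau^*W_\tau\Nyst_\tau=S\tV_\tau S^{-1}=B_\tau$. By \eqref{eq:R},
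\[
(\cU Rf)(x)=\int w(x,y)f(y)\,d\mu(y),\qquad w(x,y)=-\sum_js_j^2\phi_j(x)\vec V\phi_j(y),
\]
and $w$ is continuous by \eqref{eq:sum}. Since $W_\tau=(\cU R)P_\tau^*$ and $B_\tau=P_\tau^*(\cU R)$, both are integral operators with kernel $w$.

\paragraph{Claim (iii) and the eigenvalue $0$}
The operators $RS$ and $SR$ are compact and annihilate the constants. Their spectra therefore consist of eigenvalues and contain $0$. Claim~(iii) now follows from Lemma~\ref{lem:swap} and the spectral theorem for the compact operator $W_\tau$.

If $\tV_\tau f=0$, then $VSf=0$, so $Sf$ is constant, and so is $f$. Thus $0$ is a simple eigenvalue of $W_\tau$. From here on, let Assumption~\ref{A3} hold. If $B_\tau f=0$, then $f\perp VD_0$ by \eqref{eq:R}. As $D_0$ is a core, $f\in(\ran V)^\perp=\ker V$, so $f$ is constant. Moreover, $\ran B_\tau\perp1$ by \eqref{eq:R}, because $V\phi_0=0$. Hence $\ker B_\tau^2=\ker B_\tau=\cmplx1$.

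\paragraph{Claims (iv) and (v)}
For each $j$,
\[
\tV_\tau\phi_j=s_jSV\phi_j\longrightarrow V\phi_j\qquad\text{as }\tau\to0^+.
\]
So Lemma~\ref{lem:core} applies with the core $D_0$. Let $Z$ be bounded and continuous, or the indicator function of $i\Omega$ with $E(\partial\Omega)=0$. Then $\cU^*Z(W_\tau)\cU=Z(\tV_\tau)\to Z(V)$ strongly. For $f\in H_\infty$, the sum
\[
\|S^{-1}f-f\|^2=\sum_j(s_j^{-1}-1)^2|\langle\phi_j,f\rangle|^2
\]
is finite, and its terms decrease to $0$ as $\tau\to0^+$. So $S^{-1}f\to f$. Since $S$ and $Z(\tV_\tau)$ are uniformly bounded and converge strongly,
\[
P_\tau^*Z(W_\tau)\Nyst_\tau f=SZ(\tV_\tau)S^{-1}f\longrightarrow Z(V)f.
\]

\paragraph{Claim (vi)}
Write $Z(z)=Z(0)+zY(z)$. Then $Y$ is also holomorphic near $i\real$ and bounded on $i\real$. From $B_\tau S=S\tV_\tau$ we get $(z-B_\tau)^{-1}S=S(z-\tV_\tau)^{-1}$ off the common spectrum, and Cauchy's formula gives $Y(B_\tau)S=SY(\tV_\tau)$. For $f\in D(V)$ we have $B_\tau f=S^2Vf$. Hence, by Claim~(v),
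\begin{equation}\label{eq:ZB}
Z(B_\tau)f=Z(0)f+SY(\tV_\tau)SVf\longrightarrow Z(0)f+Y(V)Vf=Z(V)f.
\end{equation}
If $\limsup\|Z(B_\tau)\|<\infty$, the convergence extends to $L^2(\mu)$ by density. The converse is the uniform boundedness principle.

\paragraph{Claim (vii)}
Let $i\omega_\tau$ be a point of $\sigma(\tV_\tau)$ nearest to $i\omega$. It is an eigenvalue of $B_\tau$ and $W_\tau$ by Claim~(iii), and it tends to $i\omega$ by Lemma~\ref{lem:core}(ii). By \eqref{eq:sum} and dominated convergence, $S$ and $VS$ are norm-continuous in $\tau>0$, hence so is $\tV_\tau$. The last assertion follows, since the Hausdorff distance between the spectra of two bounded skew-adjoint operators is at most the norm of their difference. \qed

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

We build kernels from their eigenfunctions. Let $\phi_0=1,\phi_1,\ldots$ be real $C^1$ functions forming an orthonormal basis of $L^2(\mu)$, and choose \emph{rates} $\gamma_j>0$ with
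\begin{equation}\label{eq:rates}
\sum_{j\ge1}\gamma_j^{-1}\|\phi_j\|_{C^1}^2<1.
\end{equation}
The series $p(x,y)=1+\sum_{j\ge1}(1+\gamma_j)^{-1}\phi_j(x)\phi_j(y)$ converges in $C^1$ to a symmetric, positive-definite, everywhere positive kernel. Its integral operator fixes $1$ and has eigenvalues $(1+\gamma_j)^{-1}\in(0,1)$ on the other $\phi_j$. So $p$ is admissible, and $s_j=e^{-\tau\gamma_j/2}$ for $j\geq1$.

With rapidly growing rates, smoothing imitates any sequence of Galerkin truncations.

\begin{lemma}\label{lem:sections}
Let $\cmplx1=\cF_0\subsetneq\cF_1\subsetneq\cdots$ be finite-dimensional subspaces of $L^2(\mu)$ with dense union, each spanned by real $C^1$ functions. Let $\Pi_n$ be the orthogonal projection onto $\cF_n$. Then there are an admissible kernel with $D_0=\bigcup_n\cF_n$ and a sequence $\tau_n\to0^+$ such that $\|\tV_{\tau_n}-\Pi_nV\Pi_n\|\to0$.
\end{lemma}

\begin{proof}
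Choose a real orthonormal basis of each $\cF_n\ominus\cF_{n-1}$, and let $b_n$ be the sum of $\|\phi\|_{C^1}^2+\|V\phi\|$ over its members $\phi$. Start from $\tau_0=1$. At step $n\ge1$, give the members of the $n$th basis the rate $g_n=4^nb_n/\tau_{n-1}$, and then choose $\tau_n\in(0,\tau_{n-1}/2)$ with $\tau_n\sum_{l\le n}g_lb_l\le1/n$. Condition \eqref{eq:rates} holds, since $\sum_nb_n/g_n\le\sum_n4^{-n}$.

Let $\tau=\tau_n$ and $A=V(S-\Pi_n)$. The inequalities $1-e^{-x}\le x$ and $e^{-x}\le1/x$ give
\[
\|A\|\le\sum_{l\le n}\frac{\tau_ng_lb_l}2+\sum_{l>n}\frac{2b_l}{\tau_ng_l}\le\frac1{2n}+2\sum_{l>n}4^{-l}\longrightarrow0.
\]
Finally, $SVS-\Pi_nV\Pi_n=SA-A^*\Pi_n$ has norm at most $2\|A\|$.
\end{proof}

In parts (a)--(c), $V=d/d\theta$ on the circle.

\paragraph{Part (a)}
Let $\chi=\sgn(\sin\theta)$, $\mathcal T_n=\spn\{e^{2ik\theta}:|k|\le n\}$, and
\[
\cF_n=\mathcal T_n\oplus\chi\sin^2\theta\;\mathcal T_{n-1},\qquad n\ge1.
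\]
These spaces are spanned by real $C^1$ functions. The union of the first summands is dense in the $\pi$-periodic functions. Since $\sin^2\theta\ne0$ a.e., the union of the second summands is dense in the $\pi$-antiperiodic functions. So Lemma~\ref{lem:sections} applies, and we take the kernel it provides.

We claim that $\Pi_nV\Pi_n$ has no eigenvalue $2iz$ with $0<z<1$. As $V$ preserves both periodicity and antiperiodicity, we may treat the summands separately. On $\mathcal T_n$, the eigenvalues are $2ik$ with $k$ an integer. By a count of dimensions, the second summand consists of the functions $\chi g$ with
\begin{equation}\label{eq:constraints}
g=\sum_{|k|\le n}c_ke^{2ik\theta},\qquad\sum_kc_k=\sum_kkc_k=0.
\end{equation}
For these, $V(\chi g)=\chi g'$. Suppose that $\Pi_nV(\chi g)=2iz\chi g$. Then the vector $((k-z)c_k)_k$ is orthogonal to every vector satisfying the two constraints in \eqref{eq:constraints}. So $(k-z)c_k=\alpha+\beta k$ for some $\alpha,\beta\in\cmplx$. Summing over $k$ gives $\alpha=0$, and therefore
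\[
0=\sum_kc_k=\beta\sum_{k=1}^n\frac{2k^2}{k^2-z^2}.
\]
All terms of the last sum are positive. Hence $\beta=0$ and $g=0$, which proves the claim.

It follows that $\sigma(\tV_{\tau_n})$ misses $i[\frac12,\frac32]$ for large $n$, although $Ve^{i\theta}=ie^{i\theta}$. Thus Claim~(vii) fails. Claim~(iv) fails for $\Omega=[\frac12,\frac32]$, and Claim~(v) fails for a continuous $Z$ supported in $i\Omega$ with $Z(i)=1$. Indeed, in both cases the approximants vanish at $\tau=\tau_n$, while the proposed limit does not vanish on the dense space $H_\infty$.

For Claim~(vi), take $Z(z)=zY(z)$ with $Y(z)=e^{(z-i)^2}$, so that $Y(i\omega)=e^{-(\omega-1)^2}$. The first equality in \eqref{eq:ZB} does not use Assumption~\ref{A3}. For large $n$ it gives
\[
\|Z(B_{\tau_n})e^{i\theta}\|\le e^{-1/4}<1=\|Z(V)e^{i\theta}\|.
\]
Lastly, $\chi$ is orthogonal to $V\mathcal T_n$, and $\langle\chi,\chi g'\rangle=\int g'\,d\mu=0$. So $\chi\perp VD_0$, and $B_\tau\chi=0$ by \eqref{eq:R}. Thus $\dim\ker B_\tau\ge2$, whereas $\dim\ker W_\tau=1$.

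\paragraph{Part (b)}
For $k\ge1$, give $\sqrt2\cos k\theta$ the rate $100^k$, and $\sqrt2\sin k\theta$ the rate $3\cdot100^k$. Then \eqref{eq:rates} holds, and $D_0$ is the space of trigonometric polynomials, which is a core. With $a=\exp(-100^k\tau)$,
\[
B_\tau\sin k\theta=ka\cos k\theta,\qquad B_\tau\cos k\theta=-ka^3\sin k\theta,
\]
and consequently
\[
e^{B_\tau}\sin k\theta=\cos(ka^2)\sin k\theta+a^{-1}\sin(ka^2)\cos k\theta.
\]
For $k\ge2$, take $\tau_k=\log(2k/\pi)/(2\cdot100^k)$, so that $ka^2=\pi/2$. Then $\tau_k\to0^+$ and $\|e^{B_{\tau_k}}\|\ge a^{-1}=(2k/\pi)^{1/2}\to\infty$. By the uniform boundedness principle, $e^{B_{\tau_k}}f$ is unbounded for some $f\in L^2(\mu)$.

\paragraph{Part (c)}
We use Lanczos tridiagonalization to prevent eigenvalues from crossing. Let $f=\sum_{k\ge1}2^{-k}\cos k\theta$. The functions $f,Vf,V^2f,\ldots$ are real, smooth, linearly independent and of mean zero. Orthonormalize them to obtain $\phi_1,\phi_2,\ldots$, and put $\phi_0=1$.

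Suppose that $u=\sum_ku_ke^{ik\theta}\in D(V)$ is orthogonal to every $\phi_j$ in the graph inner product. Then $u_0=0$, and the real-analytic function
\[
t\mapsto\sum_{k\ne0}(1+k^2)\bar u_k2^{-|k|}e^{ikt}
\]
vanishes to infinite order at $t=0$. Hence $u=0$. So the $\phi_j$ span a core, and in particular form an orthonormal basis. Give them any rates satisfying \eqref{eq:rates}.

By construction and skew-symmetry, for $j,l\ge1$ the entry $\langle\phi_j,V\phi_l\rangle$ is nonzero exactly when $|j-l|=1$. The same holds for $\tV_\tau$, whose entries are $s_js_l\langle\phi_j,V\phi_l\rangle$. An eigenvector of $\tV_\tau$ with nonzero eigenvalue is orthogonal to $\phi_0$, so a three-term recurrence determines it from its $\phi_1$ coefficient. Hence the nonzero eigenvalues are simple.

Since $\tV_\tau$ is real and compact with a one-dimensional kernel, the positive eigenvalues of $-i\tV_\tau$ form an infinite sequence
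\[
\nu_1(\tau)>\nu_2(\tau)>\cdots>0.
\]
Each $\nu_n$ is continuous, by the min--max principle and the norm continuity of $\tV_\tau$. Each $\nu_n$ also tends to $\infty$ as $\tau\to0^+$. To see this, apply Theorem~\ref{thm:main}(vii) to $n$ distinct integers exceeding a given bound.

Now let $i\omega_\tau$ be a continuous curve of eigenvalues with $\omega_\tau\to1$. On some interval $(0,\tau_0)$ we have $\omega_\tau>0$, so $\omega_\tau=\nu_{n(\tau)}(\tau)$ for a unique index $n(\tau)$. By continuity and the strict inequalities above, $n(\tau)$ is locally constant, hence constant. Then $\omega_\tau\to\infty$, a contradiction.

\paragraph{Part (d)}
In this part all vectors and scalars are real. Let $V_0=V|_{D_0}$. The operators $1\mp V$ map $D(V)$, with the graph norm, isometrically onto $L^2(\mu)$. As $D_0$ is not a core, there are unit vectors $u_\pm\perp(1\mp V)D_0$; that is, $V_0^*u_\pm=\pm u_\pm$. We have $u_+\notin D(V)$, since otherwise $Vu_+=-u_+$. After changing the sign of $u_-$ if necessary, we thus have
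\[
y:=u_++u_-\notin D(V),\qquad v:=V_0^*y=u_+-u_-,\qquad\langle y,v\rangle=0,\qquad\|v\|\le2.
\]

Let $\cF\subset D_0$ be finite-dimensional, and let $y'\in D_0$ tend to $y$ in $L^2(\mu)$. Since $\langle y',Vy'\rangle=0$, for $g\in\cF$ and $c\in\real$ we have
\[
\langle g+cy',Vy'\rangle=-\langle Vg,y'\rangle\longrightarrow-\langle g,v\rangle=-\langle g+cy,v\rangle,\qquad\|g+cy'\|\longrightarrow\|g+cy\|.
\]
Both limits are uniform on bounded subsets of the finite-dimensional space $\cF\times\real$, on which $\|g+cy\|$ is a norm because $y\notin\cF$. So for $y'$ close enough to $y$, we have $y'\notin\cF$, and the projection of $Vy'$ onto $\cF+\spn\{y'\}$ has norm at most $3$.

Start from $\cF_0=\spn\{1\}$. At step $n$, apply this to $\cF=\cF_{n-1}+\spn\{\phi_n\}$, choose such a $y'=y_n$ with $\|y_n-y\|<1/n$, and put $\cF_n=\cF+\spn\{y_n\}$. The complexified spaces $\cF_n$ exhaust $D_0$, and $\|\Pi_nV\Pi_ny_n\|\le3$. For the kernel given by Lemma~\ref{lem:sections}, the vectors $h_n=(1-\tV_{\tau_n})y_n$ are therefore bounded. Pass to a subsequence along which they converge weakly, say to $h$. If Claim~(v) held, then for every $f\in L^2(\mu)$,
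\[
\langle f,y_n\rangle=\langle(1+\tV_{\tau_n})^{-1}f,h_n\rangle\longrightarrow\langle(1+V)^{-1}f,h\rangle=\langle f,(1-V)^{-1}h\rangle.
\]
This gives $y=(1-V)^{-1}h\in D(V)$, a contradiction. \qed

\section{Proof of Proposition~\ref{prop:gauss}}\label{sec:gauss}

We use two standard facts.
\begin{enumerate}[(1)]
\item A subspace of $D(V)$ that is dense in $L^2(\mu)$ and invariant under $U^t$ for $t\ge0$ is a core \cite[Proposition~II.1.7]{EN}. In particular, $C^1(M)$ is a core.
\item If $A$ is a bounded operator from a Hilbert space into $L^2(\mu)$ and $\ran A$ is a core, then $A$ maps every dense subspace onto a core. Indeed, $A$ is continuous for the graph norm, by the closed graph theorem.
\end{enumerate}

Expanding $e^{2F(x)\cdot F(y)/\epsilon}$ over multi-indices $\alpha$ gives
\[
k(x,y)=\sum_\alpha e_\alpha(x)e_\alpha(y),\qquad e_\alpha=\left(\frac{(2/\epsilon)^{|\alpha|}}{\alpha!}\right)^{1/2}F^\alpha e^{-|F|^2/\epsilon},\qquad\sum_\alpha\|e_\alpha\|_{C^1}<\infty.
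\]
So the integral operator of $k$ on $L^2(\mu)$ is $K=JJ^*$, where $J:\ell^2\to L^2(\mu)$ is given by $Jc=\sum_\alpha c_\alpha e_\alpha\in C^1(M)$. As $F$ is an embedding, every $C^1$ function on $M$ has the form $g\circ F$ with $g\in C^1(\real^m)$. Polynomials are dense in $C^1$ on a closed ball, so the span of the $e_\alpha$ is dense in $C^1(M)$. By \eqref{eq:V} and fact~(1), $\ran J$ is a core. By fact~(2), so is $\ran K=J(\ran J^*+\ker J)$. In particular, $K$ has dense range.

The functions $d$ and $q$ are positive and $C^1$. By the Leibniz rule, multiplication by $d^{\pm1}$ is bounded for the graph norm on $C^1(M)$, hence on $D(V)$. So $\ran(d^{-1}K)$ is a core. In the factorization
\[
G=(d^{-1}K)(q^{-1}Kd^{-1}),
\]
the second factor has dense range, so $\ran G$ is a core by fact~(2). Being nonnegative with dense range, $G$ is strictly positive.

By its definition, $p$ is $C^1$, symmetric, positive-definite and everywhere positive, and $\int p(x,\cdot)\,d\mu=1$. So $G$ is Markov. It is ergodic because
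\[
2\langle f,f-Gf\rangle=\iint p(x,y)|f(x)-f(y)|^2\,d\mu(x)\,d\mu(y).
\]
Thus $p$ is admissible. Finally, $D_0=GD_0$ is a core by fact~(2). \qed

\section{Concluding remarks}\label{sec:end}

At fixed $\tau$, the properties of the compactified generator follow from the estimate \eqref{eq:sum} and the factorization \eqref{eq:fact}. The limit $\tau\to0^+$ needs one further input, namely that the kernel eigenfunctions can approximate observables together with their derivatives along the flow. Smoothness, positivity and the Markov property do not guarantee this.

Proposition~\ref{prop:gauss} verifies the condition for Gaussian kernels of fixed bandwidth. It does not cover the variable-bandwidth kernels in the experiments of \cite{DGS}, or observation maps that are injective without being immersions. We have also not re-examined the corollaries and data-driven results of \cite{DGS} that rely on its main theorem.

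\end{document}
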